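\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}
\usepackage[final]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Om{\Omega}
\def\k{\kappa}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Power concavity of the Laplacian ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om\subset\R^n$ be a bounded convex domain with diameter $D_\Om$, principal frequency $\lambda_1$ and Dirichlet ground state $u$. We prove that $u^\beta$ is concave for $\beta=(D_\Om\sqrt{3\lambda_1})^{-1}$, and that the constant in this exponent cannot be improved by a factor larger than $4/3$. It follows that, if $\max u=1$, the function $(-\log(\k u))^{1/2}$ is convex as soon as $-\log\k$ exceeds an absolute multiple of $D_\Om\sqrt{\lambda_1}$. This order is optimal; in particular, the conjecture that one can take $\k=1$ is false. We also prove that $(-\log u)^{2/3}$ is convex whenever $\|u\|_{L^2}\le(3n/2\lambda_1)^{n/4}$, and that $2/3$ is the smallest exponent for which a result of this form holds.
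\end{abstract}
\maketitle

\section{Introduction}

The first Dirichlet eigenfunction $u>0$ of an open bounded convex set $\Om\subset\R^n$ is logconcave, by a theorem of Brascamp and Lieb \cite{BL}. No positive power of $u$ is concave on all convex domains at once, since $u$ vanishes to arbitrarily high order at the vertex of a narrow sector. Any stronger concavity must therefore depend on the domain, or lie between logconcavity and power concavity.

An intermediate scale was introduced by Ishige, Salani and Takatsu \cite{IST20}. It is defined through the functions
\[
L_\alpha(s):=-(-\log s)^\alpha,\qquad \alpha\in(0,1].
\]
Concavity of $L_\alpha(\k u)$ becomes a stronger requirement when $\alpha$ decreases, or when the constant $\k$ increases. These authors showed that the case $\alpha=1/2$ is preserved by the heat flow, and they conjectured in \cite[Section 5]{IST22} that $L_{1/2}(u)$ is concave whenever $u\le1$.

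Denote by $\lambda_1=\lambda_1(\Om)$ the first eigenvalue and by $D_\Om$ the diameter, and let $\max u=1$. Crasta and Fragal\`a \cite[Theorem 1]{CF} proved that $L_{1/2}(\k u)$ is concave for
\begin{equation}\label{f:CF}
\k\le\overline\k(\Om):=\exp\Big[-\frac32\Big(\frac{\lambda_1D_\Om^2}{\pi^2}-1\Big)\Big],
\end{equation}
and asked whether $\k=1$ is always admissible. Qin, Sun and Wang \cite[Theorem 1.1]{QSW} then treated all $\alpha\in(0,1/2]$, and the Ornstein--Uhlenbeck operator as well. Their condition requires $-\log\k\ge(1-\alpha)2^{2/\alpha-1}\lambda_1D_\Om^2/\pi^2$. They also showed that $\k=1$ can fail for Schr\"odinger operators and for weighted Laplacians.

Our main result goes beyond the whole scale $L_\alpha$. To our knowledge, it gives the first positive concavity exponent for the ground state of an arbitrary convex domain.

\begin{theorem}\label{t:power}
Let $\Om$ be an open bounded convex subset of $\R^n$, and let $u$ be a positive first Dirichlet eigenfunction of $\Om$. Then $u^\beta$ is concave in $\Om$ for
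\[
\beta=\frac{1}{D_\Om\sqrt{3\lambda_1}}\,.
\]
\end{theorem}

For power-logconcavity we obtain two thresholds. The first is a consequence of Theorem \ref{t:power}, while the second singles out the exponent $2/3$.

\begin{theorem}\label{t:log}
Let $\Om$ and $u$ be as above, with $\max_{\overline\Om}u=1$, and let $\alpha\in(0,1)$. Then $L_\alpha(\k u)$ is well defined and concave in $\Om$ if $\k>0$ satisfies one of the conditions
\begin{align}
\k&\le\exp\big[-(1-\alpha)D_\Om\sqrt{3\lambda_1}\,\big],\label{f:ka}\\
\k\,\|u\|_{L^2(\Om)}&\le\Big(\frac{3n}{2\lambda_1}\Big)^{n/4}\exp\big[-(\tfrac23-\alpha)_+D_\Om\sqrt{3\lambda_1}\,\big].\label{f:kb}
\end{align}
In particular, $(-\log\phi)^{2/3}$ is convex for every positive first eigenfunction $\phi$ such that $\|\phi\|_{L^2(\Om)}\le(3n/2\lambda_1)^{n/4}$.
\end{theorem}

\begin{remark}
In terms of $z:=D_\Om\sqrt{\lambda_1}$, the conditions in \cite{CF,QSW} are quadratic, whereas \eqref{f:ka} is linear, uniformly in $\alpha$ and $n$. For $\alpha=1/2$ and $n\ge2$, Theorem \ref{t:log} improves \eqref{f:CF} on every domain. Indeed $z\ge2j_{n/2-1,1}$, the value for balls, and \eqref{f:ka} is better than \eqref{f:CF} when $z\ge7.1$. This covers $n\ge4$. For $n=2,3$ we use $2\|u\|_{L^2}^2\le|\Om|\le\omega_n(D_\Om/2)^n$, which follows from the classical bound $|\nabla u|^2+\lambda_1u^2\le\lambda_1$ (see \cite[Section 2]{CF}) and the isodiametric inequality. Thus \eqref{f:kb} allows
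\[
-\log\k=\tfrac12\log\tfrac{\omega_n}2+\tfrac n4\log\tfrac{z^2}{6n}+\tfrac z{2\sqrt3}\,.
\]
This is smaller than $\frac32(z^2/\pi^2-1)$ at $z=2j_{n/2-1,1}$, and it grows more slowly afterwards.
\end{remark}

Both theorems have the optimal order in every dimension $n\ge2$.

\begin{theorem}\label{t:sharp}
For every $n\ge2$ there are open bounded convex sets $\Om_m\subset\R^n$ with $z_m:=D_{\Om_m}\sqrt{\lambda_1(\Om_m)}\to+\infty$, whose ground states $u_m$, normalized by $\max u_m=1$, have the following properties.
\begin{itemize}
\item[(i)] If $\beta_m>0$ and $u_m^{\beta_m}$ is concave, then $\limsup_m\beta_mz_m\le\frac43\cdot\frac1{\sqrt3}$.
\item[(ii)] If $\alpha\in(0,2/3)$, $\k_m\in(0,1]$ and $L_\alpha(\k_mu_m)$ is concave, then
\[
\liminf_m\frac{-\log\k_m}{z_m}\ge2\max_{0\le s\le\sqrt3/2}\big[(1-\alpha)s^3+s-\artanh s\big]>0 .
\]
\end{itemize}
\end{theorem}

Hence the behaviour changes exactly at $\alpha=2/3$. For $\alpha\ge2/3$, by \eqref{f:kb}, one can take $\k=c_nz^{-n/2}$. For $\alpha<2/3$, $\k$ must in general be exponentially small in $z$. In particular, the last assertion of Theorem \ref{t:log} fails for every exponent below $2/3$, whatever dimensional constant is used in the normalization. Moreover, the conjecture in \cite{IST22} is false, and it stays false if $\k=1$ is replaced by any constant depending only on $n\ge2$.

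\begin{remark}
The value $\k=1$ already fails for the equilateral triangle. There $u$ is a multiple of $\sin(\pi b_1)\sin(\pi b_2)\sin(\pi b_3)$, where the $b_i$ are barycentric coordinates. On the median $\pi b_1=\pi b_2=\frac\pi3+t$ one finds $-\log u=4t^2+\frac8{3\sqrt3}t^3+O(t^4)$. The square root of this function is strictly concave for small $t<0$.
\end{remark}

Two questions are left open. We do not determine the best constant $C$ such that $u^{1/(Cz)}$ is always concave, but only show that $\frac34\sqrt3\le C\le\sqrt3$. We also do not know whether, for $\alpha=2/3$ and $\max u=1$, one can choose $\k$ depending only on $n$.

\smallskip
The proofs in \cite{CF,QSW} use the convex envelope. We argue differently. Theorems \ref{t:power} and \ref{t:log} amount to upper bounds for
\[
Q:=(\nabla^2v)^{-1}\nabla v\cdot\nabla v,\qquad v:=-\log u .
\]
We bound $Q(x)$ by following the law $\rho_t$ of Brownian motion started at $x$ and conditioned to stay in $\Om$ forever. This law is the Wasserstein gradient flow of the entropy relative to $u^2dy$, and $Q$ has a natural analogue for that entropy. We differentiate this analogue along the flow. The derivative contains a favourable term, coming from the second variation of the Fisher information, and an unfavourable one, coming from the curvature of Wasserstein space. The main point is that $\rho_t$ is the product of two logconcave functions. Because of this, H\"ormander's $L^2$ estimate shows that the first term absorbs the second, with exactly the constant needed.

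The geometric picture is due to Otto \cite{Otto}, and computing in Eulerian variables follows \cite{OW,DS}. Second variations of first order functionals such as the Fisher information were studied in \cite{CS}. The use of time changes and dilations to gain concavity is inspired by Borell \cite{Bor}.

\smallskip
Section \ref{sec:prel} collects the known results we need and introduces the flow. Theorems \ref{t:power} and \ref{t:log} are proved in Section \ref{sec:main}, and Theorem \ref{t:sharp} in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prel}

We write $\lambda:=\lambda_1(\Om)$, $p:=\nabla v$ and $A:=\nabla^2v$. For matrices we set $S[\xi]:=S\xi\cdot\xi$ and $S:S':=\Tr(S^TS')$. The eigenvalue equation and its derivatives give
\begin{equation}\label{f:v}
\Delta v=\lambda+|p|^2,\qquad\nabla\Delta v=2Ap,\qquad\Delta A=2A^2+2\,p\cdot\nabla A .
\end{equation}
We quote two concavity results. The first follows from \cite[Theorem 1.5]{AC}, and the second is proved in \cite{BL}.

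\begin{lemma}\label{l:known}
Let $\Om$ be open, bounded and convex. Then $A\ge\pi^2D_\Om^{-2}\Id$ in $\Om$. Moreover, the Dirichlet heat kernel $K_t(x,y)$ of $\Om$ is logconcave in $y$, for all $t>0$ and $x\in\Om$.
\end{lemma}

Thus $Q=A^{-1}p\cdot p=\max_\xi(2p\cdot\xi-A[\xi])$ is well defined. For $c>0$, the inequality $A\ge c\,p\otimes p$ is equivalent to $cQ\le1$. Computing Hessians, we see that for $\beta>0$, $\alpha\in(0,1)$ and $\k u<1$,
\begin{equation}\label{f:crit}
u^\beta\text{ is concave}\iff\beta Q\le1,\qquad
L_\alpha(\k u)\text{ is concave}\iff(1-\alpha)Q\le-\log(\k u).
\end{equation}

Next we quote the real form of H\"ormander's estimate \cite{Hor}, for exact $2$-forms on a convex set; see \cite{JLY}. It can also be obtained by applying \cite[Chapter VIII, Theorem 6.1]{Dem} on $\Om+i(\R^n/\mathbb Z^n)$ and averaging over the torus.

\begin{lemma}\label{l:hor}
Let $\Om$ be open and convex, and let $\rho\in C^\infty(\Om)$ be positive, with $B:=-\nabla^2\log\rho$ positive definite. Given $Y\in C^\infty(\Om;\R^n)$, set
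\[
\Theta(Y):=\sum_{i<k}\frac{(\partial_kY_i-\partial_iY_k)^2}{b_i+b_k}\,,
\]
computed at each point in an orthonormal basis of eigenvectors of $B$, with eigenvalues $b_i$. If $\int_\Om\Theta(Y)\rho<\infty$, there is a vector field $X$ such that $Y-X$ is curl-free in the sense of distributions and $\int_\Om|X|^2\rho\le\int_\Om\Theta(Y)\rho$.
\end{lemma}

In the rest of this section we assume that $\partial\Om$ is of class $C^\infty$ and that $\|u\|_{L^2(\Om)}=1$. \emph{Smooth} means $C^\infty$ up to the boundary, jointly with time when time is present. A smooth vector field is \emph{tangent} if it is orthogonal to the outer normal $\nu$ on $\partial\Om$. By Hopf's lemma $\partial_\nu u<0$, so every smooth function vanishing on $\partial\Om$ is $u$ times a smooth function.

Fix $x\in\Om$. For $t>0$ and $y\in\Om$ define
\[
g:=\frac{e^{\lambda t}K_t(x,y)}{u(x)},\qquad f:=\frac gu,\qquad\rho:=ug=u^2f,\qquad w:=-\nabla\log f .
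\]
Then $\partial_tg=\Delta g+\lambda g$, and $f$ is smooth and positive on $(0,\infty)\times\overline\Om$, again by Hopf's lemma. The function $\rho_t=\rho(t,\cdot)$ is a probability density, and $\rho_t\rightharpoonup\delta_x$ as $t\to0$. By the eigenfunction expansion of $K_t$, we have $f\to1$ in $C^1(\overline\Om)$ as $t\to\infty$. Since $\partial_tf=\Delta f+2\nabla u\cdot\nabla f/u$, the field $w$ is tangent, and
\begin{equation}\label{f:cont}
\partial_t\rho+\dv(\rho w)=0 .
\end{equation}
Put $q:=-\nabla\log g$ and $C:=\nabla q$. Then $w=q-p$, $\nabla\log\rho=-(p+q)$, and
\[
B:=-\nabla^2\log\rho=A+C,\qquad G:=\nabla w=C-A .
\]
By Lemma \ref{l:known}, $A>0$ and $C\ge0$. Hence
\begin{equation}\label{f:GB}
B>0,\qquad-B\le G\le B .
\end{equation}
We write $\E h:=\int_\Om h\rho_t\,dy$, and, for vector fields, $(X,Y):=\E(X\cdot Y)$ and $\|X\|^2:=(X,X)$. The relative entropy and Fisher information are
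\[
H(t):=\E\log f,\qquad\cI(t):=\|w\|^2 .
\]
Both tend to $0$ as $t\to\infty$.

\begin{lemma}\label{l:flow}
For every $T>0$ we have $H(T)=\int_T^\infty\cI\,dt$. Moreover,
\begin{gather}
\E\Tr B=4\lambda+\cI,\label{f:trB}\\
\int_0^\infty t\,\cI(t)\,dt\le\tfrac12D_\Om^2,\label{f:evi}\\
H(T)\le2v(x)+2\lambda T-\tfrac n2\log(8\pi T).\label{f:ent}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{f:cont}, $H'=-\cI$, which gives the first claim. Integration by parts gives $\E\Tr B=\|p+q\|^2=\cI+4(p,q)$, and $(p,q)=\int\nabla u\cdot\nabla g=\lambda$. This proves \eqref{f:trB}.

Let $\mu:=u^2dy$, and let $R_t$ be the optimal transport map from $\rho_t$ to $\mu$. For a.e.\ $t$, the Wasserstein distance satisfies
\[
\frac12\frac d{dt}W_2^2(\rho_t,\mu)=\big(w,\,y-R_t(y)\big)\le-H(t).
\]
The equality is the differentiation formula along solutions of \eqref{f:cont} \cite[Theorem 8.4.7]{AGS}. The inequality is the subgradient inequality for the entropy relative to the logconcave measure $\mu$ \cite[Theorem 10.4.9]{AGS}. Since $W_2\le D_\Om$, we get $\int_0^\infty t\,\cI\,dt=\int_0^\infty H\,dt\le D_\Om^2/2$.

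Finally, by Jensen's inequality at time $T$,
\[
H(T)\le\log\E f=\log\int_\Om g^2=\log\frac{e^{2\lambda T}K_{2T}(x,x)}{u(x)^2}\,,
\]
and $K_{2T}(x,x)\le(8\pi T)^{-n/2}$.
\end{proof}

\section{Proof of Theorems \ref{t:power} and \ref{t:log}}\label{sec:main}

Until the end of Proposition \ref{p:key}, $\partial\Om$ is of class $C^\infty$, $\|u\|_{L^2}=1$, and $x\in\Om$ is fixed. We use the operators
\[
\dot h:=\partial_th+w\cdot\nabla h,\qquad\cL h:=\rho^{-1}\dv(\rho\nabla h)=\Delta h-(p+q)\cdot\nabla h,
\]
which act componentwise on vectors and matrices. For smooth fields $X,Y$ with $X$ tangent, we set
\[
\cS X:=2AX-\cL X,\qquad\cE(X,Y):=\E\big(2AX\cdot Y+\nabla X:\nabla Y\big)=(\cS X,Y).
\]

A word on the boundary is in order. The quantities $up$, $uq$, $u^2A$, $u^2C$ are smooth. If $X$ is tangent, then $p\cdot X$ and $uAX=-(p\cdot X)\nabla u-\nabla^2u\,X$ are smooth too. Since $\rho=u^2f$, each integration by parts below applies the divergence theorem to a smooth field that vanishes on $\partial\Om$. The only exception is in Proposition \ref{p:second}, where the boundary term is computed. For the same reason, \eqref{f:cont} gives $\frac d{dt}\E h=\E\dot h$ whenever $uh$ is smooth.

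From the commutation rule $\nabla\cL h=\cL\nabla h-B\nabla h$ we obtain two identities. For smooth $h$, and smooth $\psi$ with tangent gradient,
\begin{align}
\E(\cL h)^2&=\E\big(|\nabla^2h|^2+B[\nabla h]\big),\label{f:boch}\\
\cS\nabla\psi&=-\nabla\cL\psi-G\nabla\psi .\label{f:Sgrad}
\end{align}
By \eqref{f:cont}, the function $\varphi:=-\log f$ solves $\partial_t\varphi=\cL\varphi$. Hence \eqref{f:Sgrad} gives
\begin{equation}\label{f:wdot}
\dot w=-\cS w .
\end{equation}

The proof is organized in four steps.
\begin{itemize}
\item[--] In Proposition \ref{p:field} we transport a gradient field $\zeta$ by the linearized flow, with a time change.
\item[--] In Proposition \ref{p:second} we estimate the derivative of $\cE(\zeta,\zeta)$.
\item[--] In Proposition \ref{p:curv} we control the divergence-free part of $\cS\zeta$ by Lemma \ref{l:hor}.
\item[--] In Proposition \ref{p:key} we deduce a bound for $Q(x)$ in terms of $\cI$ alone.
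\end{itemize}

\begin{proposition}\label{p:field}
Let $\varepsilon>0$, $\psi_0\in C_c^\infty(\Om)$ and $\tau\in C^\infty([\varepsilon,\infty))$. There are smooth fields $\zeta,\eta,N$ on $[\varepsilon,\infty)\times\overline\Om$ such that $\zeta=\nabla\psi$ is a tangent gradient, $\zeta(\varepsilon)=\nabla\psi_0$, $\eta$ is a gradient, $\dv(\rho N)=0$, and
\begin{equation}\label{f:split}
\cS\zeta=\eta+N,\qquad\dot\zeta=-\eta+N+\tau w .
\end{equation}
\end{proposition}

\begin{proof}
Let $h$ solve $\partial_th=\Delta h+\lambda h$ for $t\ge\varepsilon$, with zero boundary values and $h(\varepsilon)=-\dv(\rho_\varepsilon\nabla\psi_0)/u$. This datum lies in $C_c^\infty(\Om)$, so $h$ is smooth up to $t=\varepsilon$. Define
\[
\sigma:=\frac1g\Big(h+\partial_tg\int_\varepsilon^t\tau\Big).
\]
The numerator vanishes on $\partial\Om$, so $\sigma$ is smooth. Since $\int uh=0$ and $\int ug=1$ at all times, $\E\sigma=0$. The equations for $h$ and $g$ give $\partial_t\sigma=\Delta\sigma-2q\cdot\nabla\sigma+\tau\,\partial_tg/g$. By \eqref{f:cont}, this reads
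\begin{equation}\label{f:sigma}
\rho\dot\sigma=\dv\big(\rho(\nabla\sigma-\tau w)\big).
\end{equation}

We now solve $-\cL\psi=\sigma$. Let $r:=\sqrt\rho=u\sqrt f$. The potential
\[
V:=\frac{\Delta r}r=-\lambda+\frac{\Delta\sqrt f-2p\cdot\nabla\sqrt f}{\sqrt f}
\]
is smooth, because $\nabla f$ is tangent. The kernel of $-\Delta+V$ with Dirichlet conditions is spanned by the positive function $r$, and $r\sigma\perp r$ in $L^2(\Om)$. So there is a unique $\Psi\perp r$ that vanishes on $\partial\Om$ and solves $(-\Delta+V)\Psi=r\sigma$. By elliptic regularity with parameters, $\Psi$ is smooth in $(t,y)$. Then $\psi:=\Psi/r$ is smooth and $-\cL\psi=\sigma$. As $\cL\psi$ is bounded, $\zeta:=\nabla\psi$ is tangent. By uniqueness, $\zeta(\varepsilon)=\nabla\psi_0$.

By \eqref{f:Sgrad} and the definition of the dot,
\begin{equation}\label{f:two}
\cS\zeta=\nabla\sigma-G\zeta,\qquad\dot\zeta=\nabla\dot\psi-G\zeta .
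\end{equation}
Define the smooth fields
\[
\eta:=\tfrac12(\cS\zeta-\dot\zeta+\tau w),\qquad N:=\tfrac12(\cS\zeta+\dot\zeta-\tau w).
\]
Then \eqref{f:split} holds, and $\eta$ is a gradient by \eqref{f:two}. Finally, apply the operator $k\mapsto\partial_tk+\dv(kw)$ to both sides of $\rho\sigma=-\dv(\rho\zeta)$. Using \eqref{f:cont} we get
\[
\rho\dot\sigma=-\dv\big(\rho(\dot\zeta-G\zeta)\big).
\]
Comparing with \eqref{f:sigma} and using \eqref{f:two}, we obtain $\dv(\rho N)=0$.
\end{proof}

From now on $\zeta,\eta,N$ are given by Proposition \ref{p:field}, and $M:=\nabla\zeta=\nabla^2\psi$. We note that
\begin{equation}\label{f:orth}
(N,\nabla\chi)=0\qquad\text{if }\chi\in H^1_{\rm loc}(\Om)\text{ and }\|\nabla\chi\|<\infty .
\end{equation}
Indeed, by truncation we may assume that $\chi$ is bounded. We then test $\dv(\rho N)=0$ with $\chi$ times a cutoff at distance $\delta$ from $\partial\Om$. The term containing the gradient of the cutoff is $O(\delta^2)$. In particular, $(N,\eta)=(N,w)=0$.

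\begin{proposition}\label{p:second}
It holds that
\[
\frac d{dt}\cE(\zeta,\zeta)\le-\|\eta\|^2+2\tau(\eta,w)+3\big(\|N\|^2-\E\Tr(MBM)\big).
\]
\end{proposition}

\begin{proof}
Since $\dot M=\nabla\dot\zeta-MG$, we have
\begin{equation}\label{f:dE}
\frac d{dt}\cE(\zeta,\zeta)=2(\cS\zeta,\dot\zeta)+2\,\E\big((w\cdot\nabla A)[\zeta]\big)-2\,\E\Tr(MGM).
\end{equation}
By the last identity in \eqref{f:v},
\begin{equation}\label{f:LA}
w\cdot\nabla A=2A^2-\cL A .
\end{equation}
Consider the field $Z$ with components $Z_j:=\rho\big((\partial_jA)[\zeta]-2A\zeta\cdot\partial_j\zeta\big)$. Its divergence is
\[
\dv Z=\rho\big((\cL A)[\zeta]-2\Tr(MAM)-2A\zeta\cdot\cL\zeta\big).
\]
The function $a:=uA[\zeta]$ is smooth and nonnegative, and
\[
Z=\rho\nabla(A[\zeta])-4\rho MA\zeta=f(u\nabla a-a\nabla u)-4ufM(uA\zeta).
\]
So $Z$ is smooth, and $Z\cdot\nu=-fa\,\partial_\nu u\ge0$ on $\partial\Om$. Hence $\int_\Om\dv Z\ge0$, and \eqref{f:LA} yields
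\begin{align*}
2\,\E\big((w\cdot\nabla A)[\zeta]\big)&\le4\|A\zeta\|^2-4(A\zeta,\cL\zeta)-4\,\E\Tr(MAM)\\
&=\|\cS\zeta\|^2-\|\cL\zeta\|^2-4\,\E\Tr(MAM).
\end{align*}
By \eqref{f:boch}, applied to each component of $\zeta$, we have $\|\cL\zeta\|^2\ge\E\Tr(MBM)$. Since $B+4A+2G=3B$, \eqref{f:dE} becomes
\[
\frac d{dt}\cE(\zeta,\zeta)\le2(\cS\zeta,\dot\zeta)+\|\cS\zeta\|^2-3\,\E\Tr(MBM).
\]
We conclude by inserting \eqref{f:split} and using \eqref{f:orth}.
\end{proof}

\begin{proposition}\label{p:curv}
For every $t\ge\varepsilon$ and $\theta\in\R$,
\[
\|N\|^2\le\E\Tr(MBM)-2\theta(\eta,w)+\theta^2(4\lambda+\cI).
\]
\end{proposition}

\begin{proof}
Set $P:=M-\theta\Id$. By \eqref{f:split} and \eqref{f:two}, $N+G\zeta$ is a gradient. So are $G\zeta+Mw=\nabla(w\cdot\zeta)$ and $w$. Hence $N-Pw$ is a gradient. Since the third derivatives of $\psi$ are symmetric,
\[
\partial_kN_i-\partial_iN_k=(PG)_{ik}-(PG)_{ki}.
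\]
In an eigenbasis of $B$, the inequality $\frac{(a-a')^2}{b_i+b_k}\le\frac{a^2}{b_k}+\frac{a'^2}{b_i}$ gives
\[
\Theta(N)\le\sum_{i,k}\frac{(PG)_{ik}^2}{b_k}=\Tr(PGB^{-1}GP)\le\Tr(PBP).
\]
The last step holds because, by \eqref{f:GB}, $B^{-1/2}GB^{-1/2}$ has operator norm at most $1$.

Let $X$ be given by Lemma \ref{l:hor} with $Y=N$. Since $\Om$ is convex, $N-X=\nabla\chi$ with $\chi\in H^1_{\rm loc}(\Om)$. By \eqref{f:orth}, $\|N\|^2=(N,X)$, so $\|N\|\le\|X\|$. Therefore
\[
\|N\|^2\le\E\Tr(PBP)=\E\Tr(MBM)-2\theta\,\E(B:M)+\theta^2\,\E\Tr B .
\]

In view of \eqref{f:trB}, it remains to show that $\E(B:M)=(\eta,w)$. By \eqref{f:v}, $\dv(A\zeta)=2A\zeta\cdot p+A:M$. Writing $w=(p+q)-2p$ and integrating by parts, we find
\[
(A\zeta,w)=\E\dv(A\zeta)-2(A\zeta,p)=\E(A:M).
\]
Hence $(\eta,w)=\cE(\zeta,w)=\E\big((2A+G):M\big)=\E(B:M)$.
\end{proof}

\begin{proposition}\label{p:key}
It holds that
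\[
Q(x)+\frac n2\le\int_0^\infty\frac{6\lambda\,\cI(t)}{4\lambda+\cI(t)}\,dt .
\]
\end{proposition}

\begin{proof}
We shall use the elementary identity
\begin{equation}\label{f:min}
\frac{6\lambda\,\cI}{4\lambda+\cI}=\min_{\theta\in\R}\Big[6\lambda\theta^2+\frac32(1-\theta)^2\cI\Big].
\end{equation}
Let $\theta(t):=\cI/(4\lambda+\cI)$ be the minimizer. Apply Proposition \ref{p:field} with $\tau:=3\theta-1$, and set
\[
F(t):=(w,\zeta)-\tfrac12\cE(\zeta,\zeta).
\]
By \eqref{f:wdot}, the symmetry of $\cE$, \eqref{f:split} and \eqref{f:orth},
\[
\frac d{dt}(w,\zeta)=-(w,\cS\zeta)+(w,\dot\zeta)=-2(\eta,w)+\tau\cI .
\]
Together with Propositions \ref{p:second} and \ref{p:curv}, this gives
\begin{align*}
F'&\ge\tfrac12\|\eta\|^2+(3\theta-2-\tau)(\eta,w)+\tau\cI-\tfrac32\theta^2(4\lambda+\cI)\\
&=\tfrac12\|\eta-w\|^2-\tfrac32(1-\theta)^2\cI-6\lambda\theta^2\ \ge\ -\frac{6\lambda\,\cI}{4\lambda+\cI}\,.
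\end{align*}
By Lemma \ref{l:known},
\[
F\le\|w\|\|\zeta\|-\frac{\pi^2}{D_\Om^2}\|\zeta\|^2\le\frac{D_\Om^2}{4\pi^2}\,\cI,
\]
so $\limsup_{t\to\infty}F\le0$. Integrating, we obtain $F(\varepsilon)\le\int_0^\infty6\lambda\cI/(4\lambda+\cI)\,dt$.

On the other hand, an integration by parts gives
\[
F(\varepsilon)=\int_\Om\Big(\Delta\psi_0-2p\cdot\nabla\psi_0-A[\nabla\psi_0]-\tfrac12|\nabla^2\psi_0|^2\Big)\rho_\varepsilon\,dy .
\]
Choose $\psi_0\in C_c^\infty(\Om)$ with $\nabla\psi_0(x)=-A(x)^{-1}p(x)$ and $\nabla^2\psi_0(x)=\Id$. The function in brackets is continuous, has compact support, and equals $Q(x)+n/2$ at $x$. We conclude by letting $\varepsilon\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{t:power} and \ref{t:log}]
Let $\|u\|_{L^2}=1$. We claim that, on every open bounded convex set,
\begin{equation}\label{f:Q}
Q\le D_\Om\sqrt{3\lambda}-\frac n2,\qquad Q\le3\Big(v+\frac n4\log\frac{3e^{1/3}\lambda}{2\pi n}\Big).
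\end{equation}
Assume first that $\partial\Om$ is of class $C^\infty$, and let $T>0$. In \eqref{f:min} take $\theta=(1-\sqrt{t/T})_+$. Then $\int_0^\infty\theta^2dt=T/6$ and $(1-\theta)^2\le t/T$. By Proposition \ref{p:key} and \eqref{f:evi},
\[
Q(x)+\frac n2\le\lambda T+\frac{3D_\Om^2}{4T}\,.
\]
The choice $T=\frac12D_\Om\sqrt{3/\lambda}$ gives the first bound. Next take $\theta=1$ on $(0,T)$ and $\theta=0$ afterwards. By \eqref{f:ent},
\[
Q(x)+\frac n2\le6\lambda T+\frac32H(T)\le3v(x)+9\lambda T-\frac{3n}4\log(8\pi T).
\]
The choice $T=n/(12\lambda)$ gives the second bound.

For a general $\Om$, assume that $0\in\Om$, and take convex sets $\Om_j$ of class $C^\infty$ with $(1-1/j)\Om\subset\Om_j\subset\Om$. Their first eigenvalues converge to $\lambda$. By the simplicity of $\lambda$, their normalized ground states converge to $u$ in $H^1_0(\Om)$, and then in $C^2_{\rm loc}(\Om)$ by interior estimates. Since $A>0$, the bounds \eqref{f:Q} pass to the limit.

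Theorem \ref{t:power} and the sufficiency of \eqref{f:ka} now follow from \eqref{f:crit} and the first bound in \eqref{f:Q}.

Finally, let $\phi$ be the eigenfunction denoted by $\k u$ in Theorem \ref{t:log}, and assume \eqref{f:kb}. We have $-\log\phi=v-\log\|\phi\|_{L^2}$, and $3e^{1/3}/(2\pi)<2/3$. Hence \eqref{f:Q} gives
\[
-\log\phi\ge v+\frac n4\log\frac{2\lambda}{3n}+\Big(\frac23-\alpha\Big)_+D_\Om\sqrt{3\lambda}>\frac Q3+\Big(\frac23-\alpha\Big)_+Q\ge(1-\alpha)Q\ge0 .
\]
So $\phi<1$, and $L_\alpha(\phi)$ is concave by \eqref{f:crit}.
\end{proof}

\section{Proof of Theorem \ref{t:sharp}}\label{sec:sharp}

It is enough to treat $n=2$, with sets $\Om_m$ such that $D_{\Om_m}\to1/2$ and $\lambda_1(\Om_m)/m^2\to1$. For $n\ge3$ one then takes $\Om_m\times(0,m^{-1/2})^{n-2}$, which has the same asymptotics, and restricts its ground state to the central planar section.

For $m\ge2$, consider the truncated sector
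\[
\Om_m:=\Big\{(r\cos\vartheta,r\sin\vartheta):\ 0<r<1,\ |\vartheta|<\frac\pi{2m},\ r\cos\vartheta>\frac12\Big\}.
\]
It is convex, and $D_{\Om_m}\to1/2$. It lies in a strip of width $\pi/m$. For fixed $b\in(1/2,1)$ and large $m$, it contains a rectangle with sides $(1-b)/2$ and $b\pi/m$. Hence $\lambda_m:=\lambda_1(\Om_m)$ satisfies $\lambda_m/m^2\to1$, and $z_m/m\to1/2$.

By symmetry and logconcavity, $u_m(y_1,y_2)\le u_m(y_1,0)$. Therefore
\[
\Phi_m(r):=-\frac1m\log u_m(r,0),\qquad r\in(1/2,1),
\]
is a convex function with minimum $0$. In particular,
\begin{equation}\label{f:tan}
0\le\Phi_m\le|\Phi_m'| .
\end{equation}

We claim that, locally uniformly in $(1/2,1)$,
\begin{equation}\label{f:Phi}
\Phi_m(r)\to\Phi(r):=\artanh s-s,\qquad s:=\sqrt{1-r^2}.
\end{equation}
Let $r$ range in a compact subset of $(1/2,1)$, and let $m$ be large. Harnack's inequality and interior gradient estimates, on balls of radius comparable to $1/m$, give $|\nabla\log u_m|\le cm$ for $|\vartheta|\le\pi/(4m)$. Here and below $c$ is independent of $m$. By \eqref{f:tan}, a subsequence of $\Phi_m$ converges locally uniformly to a convex function $\Phi_\infty$.

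Define
\[
U_m(r):=m\int_{-\pi/(2m)}^{\pi/(2m)}u_m(r\cos\vartheta,r\sin\vartheta)\cos(m\vartheta)\,d\vartheta .
\]
The gradient bound gives $U_m(r)\ge c^{-1}u_m(r,0)$. It also gives $U_m(r)\le c\,u_m(r,0)$, because $u_m(r\cos\vartheta,r\sin\vartheta)\le u_m(r\cos\vartheta,0)\le c\,u_m(r,0)$. So $\Psi_m:=-m^{-1}\log U_m$ converges locally uniformly to $\Phi_\infty$ as well. Separation of variables gives $U_m''+U_m'/r=(m^2r^{-2}-\lambda_m)U_m$, that is,
\[
(\Psi_m')^2-\frac1m\Big(\Psi_m''+\frac{\Psi_m'}r\Big)=\frac1{r^2}-\frac{\lambda_m}{m^2}\,.
\]
By the stability of viscosity solutions, $(\Phi_\infty')^2=r^{-2}-1$ at every point of differentiability of $\Phi_\infty$. The right-hand side is strictly decreasing, while $\Phi_\infty'$ is nondecreasing. This forces $\Phi_\infty'=-s/r=\Phi'$. By convexity $\Phi_m'\to\Phi_\infty'$ pointwise, so \eqref{f:tan} shows that $\Phi_\infty(r)\to0$ as $r\to1$. Thus $\Phi_\infty=\Phi$, and \eqref{f:Phi} is proved.

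We have $\Phi''=1/(sr^2)$, and hence
\begin{equation}\label{f:s3}
\frac{(\Phi')^2}{\Phi''}=s^3,\qquad0<s<\frac{\sqrt3}2\,.
\end{equation}

To prove (i), suppose that $m\beta_m\ge b>0$ along a subsequence. Then $e^{-b\Phi_m}$ is concave, and so is $e^{-b\Phi}$. By \eqref{f:s3}, $b(\sqrt3/2)^3\le1$. Since $z_m/m\to1/2$, we obtain $\limsup_m\beta_mz_m\le4/(3\sqrt3)$.

To prove (ii), suppose that $-m^{-1}\log\k_m\to K\in[0,\infty)$ along a subsequence. Then $(K+\Phi)^\alpha$ is convex, being a limit of convex functions. By \eqref{f:s3},
\[
K\ge(1-\alpha)s^3+s-\artanh s\qquad\text{for }0<s<\frac{\sqrt3}2\,.
\]
The right-hand side equals $(\frac23-\alpha)s^3+O(s^5)$, so it is positive for small $s$ when $\alpha<2/3$. Since $z_m/m\to1/2$, the statement follows. \qed

\end{document}
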